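\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\aA}{{\cal A}}
\newcommand{\BB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\KK}{{\cal K}}
\newcommand{\NN}{{\cal N}}
\newcommand{\OO}{{\cal O}}
\newcommand{\RR}{{\cal R}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\diver}{\mathop{\rm div}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of exact controllability in projections
for the 3D Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
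\maketitle

\begin{abstract}
A theorem of Shirikyan states that the 3D Navier--Stokes system, in a
bounded domain or on a torus, is exactly controllable in every
finite-dimensional projection by a smooth force with values in a
finite-dimensional saturating space. We give a short self-contained
proof of this theorem, and of uniform approximate controllability,
under the original hypotheses. The forces that steer the system close
to its targets form a non-empty open set. One explicit computation
shows that, modulo controls, this set is invariant under a dense space
of translations. Hence every force can be brought into it by adding a
control.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\label{s0}
This paper concerns the controlled Navier--Stokes (NS) equations
\begin{equation} \label{0.1}
\dot u+(u,\nabla)u-\nu\Delta u+\nabla p=h(t,x)+\eta(t,x),\quad
\diver u=0,\quad u(0)=u_0,
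\end{equation}
posed in a bounded domain of~$\R^3$ with the no-slip boundary
condition, or on a three-dimensional torus. The viscosity $\nu>0$, the
force~$h$, and the initial state~$u_0$ are given. The control~$\eta$
must take its values in a fixed finite-dimensional space~$E$. Given a
time $T>0$, a projection~$\PP_F$ onto a finite-dimensional space~$F$,
and a point $\hat u\in F$, one looks for a smooth control such
that~\eqref{0.1} has a strong solution on the whole of~$[0,T]$ and
$$
\PP_Fu(T)=\hat u.
$$
Shirikyan~\cite[Theorem~2.2]{S07} proved that such a control always
exists if~$E$ is {\it saturating\/}. This means that the spaces
$E=E_0\subset E_1\subset\cdots$ generated from~$E$ by the nonlinear
term have a union that is $L^2$-dense among divergence-free fields. Our
purpose is to give a simpler proof of that result.

The subject goes back to Agrachev and Sarychev~\cite{AS05,AS06}, who
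treated the 2D case. They showed that rapidly oscillating controls with
values in~$E_k$ can imitate controls with values in~$E_{k+1}$. In the
3D theory of~\cite{S06,S07}, this imitation passes through an auxiliary
system with two controls, by way of an extension principle and a
convexification principle. The second of these requires piecewise
constant approximation, a relaxation argument uniform in the target,
and an induction over time intervals. A separate study of the equation
for high modes starts the descent in~$k$. Variants of the scheme can be
found in~\cite{Ni10,N15,S18}.

Two other routes have been found since. The scaling method of
Glatt-Holtz, Herzog, and Mattingly~\cite{GHM18} and
Nersesyan~\cite{N21a} produces almost instantaneous jumps in the
directions of~$E_k$; see~\cite{BDP26,HMW26} for recent uses. The jumps
then have to be composed, with continuous dependence on the target, and
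a further argument is needed to fill the prescribed time~$T$. The
method also asks for density of $\bigcup_kE_k$ in a space where the
equation is locally well posed, rather than in~$L^2$. Nersesyan's
linear test~\cite{N21b} deduces approximate controllability from that
of a linearised Euler system. It applies to smoother data on a torus
and uses a larger control space.

\smallskip
We work instead in the space of forces, on the fixed interval~$[0,T]$.
Ignoring for the moment the dependence on the target, let~$\OO$ be the
set of all forces, with no restriction on their range, for which a
strong solution exists and ends near the target. Writing~$B$ for the
nonlinear term, we check two properties.
\begin{itemize}
\item[\bf(i)]
The set~$\OO$ is non-empty and open.
\item[\bf(ii)]
If $f\in\OO$, $a\in C_0^\infty(0,T)$, and $\zeta\in E_k$, then
$f+a^2B(\zeta)+b\,\zeta\in\OO$ for some $b\in C_0^\infty(0,T)$.
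\end{itemize}
By~(ii), the sum of~$\OO$ and the space of $E_k$-valued controls does
not depend on~$k$. By~(i) and saturation, the union of these sums
contains every force, and in particular~$h$. To prove~(ii), we add to a
trajectory the oscillation $\sqrt2\,a(t)\cos(nt)\,\zeta$ and an
explicit corrector of size~$1/n$, and read off the force from the
equation. The end points of the trajectory do not move. No auxiliary
control system, relaxation theorem, small-time limit, or concatenation
of controls is needed. The only result on the nonlinear Cauchy problem
that we use is the stability of strong solutions, and we include its
proof.

Several ingredients are borrowed. The use of fast oscillations to
create new directions is due, in this context, to Agrachev and
Sarychev, and the idea of saturating a set of admissible directions
goes back to Jurdjevic and Kupka~\cite{JK85}. The passage from uniform
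approximate controllability to exact controllability in projections by
Brouwer's theorem is taken from~\cite{S07}. Interpolation between the
initial state and the target appears in~\cite{S07,Ni10}. Our corrector
is the first-order correction of classical averaging
theory~\cite{BM61}. Prescribing a velocity field, temporal corrector
included, and computing its defect is also the practice in convex
integration; see, e.g.,~\cite{CL22}. What we contribute is the
reduction of the theorem to~(i) and~(ii), together with the direct
proof of~(ii).

\smallskip
Section~\ref{s1} fixes the functional setting. In Section~\ref{s2}, we
state the two controllability theorems and deduce the first from the
second, which is proved in Section~\ref{s3}. The Appendix contains the
proof of stability.

\medskip
{\bf Notation}. The numbers $\nu>0$ and $T>0$ are arbitrary and fixed,
and $J=[0,T]$. For a Banach space~$X$, the spaces $L^2(J,X)$, $C(J,X)$,
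and $C^\infty(J,X)$ have their usual meaning, and $C_0^\infty(0,T)$
consists of smooth real functions with compact support in~$(0,T)$.
If~$\KK$ is a compact metric space, then an element~$f$ of $C(\KK,X)$
is called a {\it family\/}, and its value at $y\in\KK$ is
written~$f_y$. Operations on families are performed for each~$y$
separately. A dot denotes the derivative in time.

\section{Preliminaries}
\label{s1}

\subsection{Strong solutions and their stability}
\label{s1.1}
Let $D\subset\R^3$ be a bounded domain with $C^2$ boundary. Denote
by~$H$ the space of divergence-free fields in $L^2(D,\R^3)$ with zero
normal component on the boundary, by~$\|\cdot\|$ its norm, and by~$\Pi$
the orthogonal projection onto~$H$. Put $V=H_0^1\cap H$ and
$U=H^2\cap V$. If~$D$ is a torus, the boundary conditions are dropped,
and it makes no difference below whether a zero mean value is imposed.

We take for granted the following linear theory;
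see~\cite{CF88,LM72,Te79}. The Stokes operator $L=-\Pi\Delta$ is
self-adjoint and non-negative in~$H$. Its domain is~$U$, that
of~$L^{1/2}$ is~$V$, and the norms
$$
\|u\|_V=\|(I+L)^{1/2}u\|,\qquad \|u\|_U=\|(I+L)u\|
$$
are equivalent to those of~$H^1$ and~$H^2$. Set
$$
\HH=L^2(J,H),\qquad \YY=\{u\in L^2(J,U):\dot u\in\HH\}.
$$
Every $u\in\YY$ belongs to $C(J,V)$ and satisfies
$\frac{d}{dt}\|u\|_V^2=2(\dot u,(I+L)u)$, and~$\YY$ is a Banach space
for the norm
$$
\|u\|_\YY=\|u\|_{C(J,V)}+\|u\|_{L^2(J,U)}+\|\dot u\|_\HH.
$$
Finally, $u\mapsto(u(0),\dot u+\nu Lu)$ is an isomorphism of~$\YY$ onto
$V\times\HH$.

Introduce the symmetric bilinear map and the quadratic map
$$
Q(u,v)=\Pi\{(u,\nabla)v+(v,\nabla)u\},\qquad B(u)=\tfrac12Q(u,u).
$$
The H\"older and Sobolev inequalities give
\begin{equation} \label{1.1}
\|Q(u,v)\|\le\|u\|_{L^\infty}\|\nabla v\|_{L^2}
+\|v\|_{L^6}\|\nabla u\|_{L^3}\le C\|u\|_U\|v\|_V,
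\end{equation}
and therefore
\begin{equation} \label{1.2}
\|Q(u,v)\|_\HH\le C\|u\|_{L^2(J,U)}\|v\|_{C(J,V)}.
\end{equation}
Thus the {\it force of a trajectory\/},
$$
\NN(u)=\dot u+\nu Lu+B(u),
$$
defines a continuous map $\NN:\YY\to\HH$, and
\begin{equation} \label{1.3}
\NN(u+z)=\NN(u)+\dot z+\nu Lz+Q(u,z)+B(z).
\end{equation}
After elimination of the pressure, the NS system with data $f\in\HH$
and $u_0\in V$ reads
\begin{equation} \label{1.4}
\NN(u)=f,\qquad u(0)=u_0.
\end{equation}
A {\it strong solution\/} is a solution in $C(J,V)\cap L^2(J,U)$.
By~\eqref{1.2} and the equation, this is the same as a solution
in~$\YY$.

The next result is standard, and it is proved in the Appendix. It is
important for us that its constants depend only on the $L^2(J,U)$ norm
of the reference trajectory, and not on the size of its force.

\begin{proposition} \label{p1.1}
Problem~\eqref{1.4} has at most one strong solution. Moreover, for each
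$M>0$ there are $\delta_M>0$ and $C_M>0$ with the following property.
If $v\in\YY$ and $f\in\HH$ satisfy
$$
v(0)=u_0,\qquad \|v\|_{L^2(J,U)}\le M,\qquad
\|f-\NN(v)\|_\HH\le\delta_M,
$$
then~\eqref{1.4} has a strong solution~$u$, and
$\|u-v\|_\YY\le C_M\|f-\NN(v)\|_\HH$.
\end{proposition}

For a given $u_0\in V$, let~$\Theta$ be the set of those $f\in\HH$ for
which~\eqref{1.4} has a strong solution. We write~$\RR(f)$ for this
solution and~$\RR_T(f)$ for its value at time~$T$.
Proposition~\ref{p1.1} shows that~$\Theta$ is open and that
$\RR:\Theta\to\YY$ is continuous.

\subsection{Families of forces}
\label{s1.2}
Let~$\KK$ be a compact metric space, and let $\CC=C(\KK,\HH)$, with the
norm
$$
|f|=\max_{y\in\KK}\|f_y\|_\HH.
$$
Denote by~$\aA$ the linear span of the functions $\alpha(y)\varphi(t)$,
where $\alpha\in C(\KK,\R)$ and $\varphi\in C_0^\infty(0,T)$. This is
an algebra, stable under differentiation in~$t$ and multiplication by
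smooth functions of~$t$. For a vector subspace $G\subset H$, let
$\aA(G)\subset\CC$ be the span of the products~$a\xi$ with $a\in\aA$
and $\xi\in G$.

\begin{lemma} \label{l1.2}
If~$G$ is dense in~$H$, then~$\aA(G)$ is dense in~$\CC$.
\end{lemma}

\begin{proof}
Let $f\in\CC$ and $\delta>0$. Finite sums~$g$ of terms~$\varphi\xi$,
with $\varphi\in C_0^\infty(0,T)$ and $\xi\in G$, are dense in~$\HH$.
Hence the open sets $\{y:\|f_y-g\|_\HH<\delta\}$ cover~$\KK$. Take a
finite subcover, corresponding to $g^1,\dots,g^m$, and a partition of
unity $\alpha_1,\dots,\alpha_m$ subordinate to it. Then
$|f-\sum_i\alpha_ig^i|\le\delta$.
\end{proof}

\section{Main results}
\label{s2}

\subsection{Exact controllability in projections}
\label{s2.1}
Let $E\subset U$ be a finite-dimensional subspace. The vectors
\begin{equation} \label{2.1}
\eta-\sum_{j=1}^m\lambda_jB(\zeta^j),\qquad
m\ge1,\quad\eta,\zeta^j\in E,\quad\lambda_j\ge0,
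\end{equation}
form a convex cone in a finite-dimensional subspace of~$H$. Following
\cite{S06,S07}, let~$\FF(E)$ be the largest vector subspace of~$U$
lying in this cone. It contains~$E$, so the spaces
$$
E_0=E,\qquad E_{k+1}=\FF(E_k)
$$
increase with~$k$. We call~$E$ {\it saturating\/} if their
union~$E_\infty$ is dense in~$H$. The following statement is
Theorem~2.2 of~\cite{S07}. As there, projections are bounded but need
not be orthogonal.

\begin{theorem} \label{t2.1}
Suppose that~$E$ is saturating and $h\in L^2_{\rm loc}(\R_+,H)$. Let
$\PP_F:H\to H$ be a projection onto a finite-dimensional subspace
$F\subset H$. Then for all $u_0\in V$ and $\hat u\in F$ there is a
control $\eta\in C^\infty(J,E)$ such that problem~\eqref{1.4} with
$f=h+\eta$ has a unique strong solution~$u$ on~$J$, and
$\PP_Fu(T)=\hat u$.
\end{theorem}

On any torus, a space that contains sufficiently many of the first
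eigenfunctions of~$L$ is saturating~\cite[Section~2.3]{S06}. Combined
with this algebraic fact, Theorem~\ref{t2.1} gives the periodic
result~\cite[Corollary~2.3]{S07}, with a control space independent
of~$\nu$, $T$, $h$, and~$F$.

\subsection{Uniform approximate controllability}
\label{s2.2}
We obtain Theorem~\ref{t2.1} from the next result. It contains
Theorem~2.5 of~\cite{S07}, because for $\eta\in\aA(E)$ each~$\eta_y$
belongs to $C^\infty(J,E)$ and the map $y\mapsto\eta_y$ is continuous
from~$\KK$ to~$\HH$.

\begin{theorem} \label{t2.2}
Suppose that~$E$ is saturating. For all $h\in\HH$, $u_0\in V$, $\e>0$,
and every compact set $\KK\subset V$, there is a family $\eta\in\aA(E)$
such that
$$
h+\eta_y\in\Theta,\qquad \|\RR_T(h+\eta_y)-y\|_V<\e
\qquad\mbox{for all $y\in\KK$}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t2.1}]
The subspace $\PP_F(V)$ is dense in~$F$, and so equals~$F$. Choose a
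linear map $\Lambda:F\to V$ such that $\PP_F\Lambda x=x$ for $x\in F$.
Let~$\BB$ be the closed unit ball of~$F$ centred at~$\hat u$. Apply
Theorem~\ref{t2.2} with $\KK=\Lambda(\BB)$ and with~$\e$ so small that
$\|\PP_Fv\|\le1$ whenever $\|v\|_V\le\e$. The map
$$
\varPhi:\BB\to F,\qquad \varPhi(x)=\PP_F\RR_T(h+\eta_{\Lambda x}),
$$
is continuous and satisfies $\|\varPhi(x)-x\|\le1$. Hence
$x\mapsto\hat u+x-\varPhi(x)$ maps~$\BB$ into itself, and by Brouwer's
theorem it has a fixed point~$x$. Then $\varPhi(x)=\hat u$, so
that~$\eta_{\Lambda x}$ is the control we seek.
\end{proof}

\section{Proof of Theorem~\ref{t2.2}}
\label{s3}

\subsection{Reduction to two propositions}
\label{s3.1}
Fix~$u_0$, $\e$, and~$\KK$, and define
$$
\OO=\bigl\{f\in\CC:\ f_y\in\Theta\mbox{ and }
\|\RR_T(f_y)-y\|_V<\e\mbox{ for all $y\in\KK$}\bigr\}.
$$
The following two properties of~$\OO$ do not involve the control space.
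They are proved in Sections~\ref{s3.2} and~\ref{s3.3}.

\begin{proposition} \label{p3.1}
The set~$\OO$ is non-empty and open in~$\CC$.
\end{proposition}

\begin{proposition} \label{p3.2}
For all $f\in\OO$, $a\in\aA$, and $\zeta\in U$ there is $b\in\aA$ such
that $f+a^2B(\zeta)+b\,\zeta\in\OO$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t2.2}]
Put $\OO_k=\OO+\aA(E_k)$. We claim that $\OO_{k+1}\subset\OO_k$.
Consider the set
$$
\GG=\{g\in\CC:\OO_k+g\subset\OO_k\}.
$$
It is closed under addition and contains~$\aA(E_k)$. By
Proposition~\ref{p3.2}, it also contains $a^2B(\zeta)$ for all
$a\in\aA$ and $\zeta\in E_k$, since then $b\,\zeta\in\aA(E_k)$.

Let $\xi\in E_{k+1}$. Writing~$-\xi$ in the form~\eqref{2.1} with
$\eta,\zeta^j\in E_k$, we see that
$$
a^2\xi=-a^2\eta+\sum_{j=1}^m\bigl(\sqrt{\lambda_j}\,a\bigr)^2B(\zeta^j)
\in\GG\qquad\mbox{for every $a\in\aA$}.
$$
The same holds for~$-\xi$ in place of~$\xi$. Given $a\in\aA$, choose
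$\chi\in C_0^\infty(0,T)$ with $\chi a=a$. Then
$$
a\xi=(\chi+a/4)^2\,\xi+(\chi-a/4)^2\,(-\xi)\in\GG.
$$
Thus $\aA(E_{k+1})\subset\GG$, which proves the claim.

Now regard~$h$ as a family independent of~$y$. By
Proposition~\ref{p3.1}, the set $h-\OO$ is non-empty and open. By
Lemma~\ref{l1.2}, it meets $\aA(E_\infty)=\bigcup_k\aA(E_k)$. Hence
$h\in\OO_k$ for some~$k$, and the claim gives $h\in\OO_0$. In other
words, $h+\eta\in\OO$ for some $\eta\in\aA(E)$.
\end{proof}

\subsection{The open set: proof of Proposition~\ref{p3.1}}
\label{s3.2}
The formula
$$
u_y(t)=\Bigl(1-\frac tT\Bigr)e^{-\nu tL}u_0+\frac tT\,e^{-\nu(T-t)L}y
$$
defines a family $u\in C(\KK,\YY)$ with $u_y(0)=u_0$ and $u_y(T)=y$.
Therefore $\NN(u)\in\OO$, and~$\OO$ is non-empty. Openness follows from
the next lemma on taking $v=u$ and~$M$ large enough.

\begin{lemma} \label{l3.3}
Let $f\in\OO$, $u=\RR(f)\in C(\KK,\YY)$, and $M>0$. There is $\delta>0$
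with the following property. If $v\in C(\KK,\YY)$ satisfies
\begin{equation} \label{3.1}
v_y(0)=u_0,\quad v_y(T)=u_y(T),\quad \|v_y\|_{L^2(J,U)}\le M
\qquad\mbox{for all $y\in\KK$},
\end{equation}
then every $g\in\CC$ with $|g-\NN(v)|\le\delta$ belongs to~$\OO$.
\end{lemma}

\begin{proof}
Since~$\KK$ is compact, $\e':=\max_y\|u_y(T)-y\|_V<\e$. Choose a
positive $\delta\le\delta_M$ such that $C_M\delta<\e-\e'$. By
Proposition~\ref{p1.1}, we have $g_y\in\Theta$ and
$\|\RR_T(g_y)-y\|_V\le C_M\delta+\e'<\e$ for all $y\in\KK$.
\end{proof}

\subsection{The oscillation: proof of Proposition~\ref{p3.2}}
\label{s3.3}
{\it Step~1}. Let $u=\RR(f)$, and for $n\ge1$ set
$$
w_n=\sqrt2\,a\cos(nt)\,\zeta.
$$
Then $\dot w_n=b_n\zeta$ with $b_n\in\aA$. It is therefore enough to
show that
$$
f_n:=f+a^2B(\zeta)+\dot w_n\in\OO\qquad\mbox{for large $n$}.
$$
Since $B(w_n)=(1+\cos2nt)\,a^2B(\zeta)$, identity~\eqref{1.3} gives
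\begin{equation} \label{3.2}
\NN(u+w_n)=f_n+g_1\cos nt+g_2\cos2nt,
\end{equation}
where the families
$$
g_1=\sqrt2\,a\bigl(\nu L\zeta+Q(u,\zeta)\bigr),\qquad g_2=a^2B(\zeta)
$$
belong to~$\CC$ and do not depend on~$n$.

\smallskip
{\it Step~2}. We remove the last two terms of~\eqref{3.2}, up to a
small error, by a corrector. Choose~$M$ such that
$\|u+w_n\|_{L^2(J,U)}\le M-1$ for all~$n$ and~$y$. Let~$\delta$ be the
number given by Lemma~\ref{l3.3} for~$f$ and~$M$. By Lemma~\ref{l1.2},
there are $p_1,p_2\in\aA(U)$ with $|g_j-p_j|\le\delta/3$. None of these
choices depends on~$n$. Put
$$
z_n=-\sum_{j=1}^2\frac{\sin jnt}{jn}\,p_j,\qquad v_n=u+w_n+z_n.
$$
Using~\eqref{1.3} once more, together with~\eqref{3.2}, we obtain
\begin{equation} \label{3.3}
\NN(v_n)=f_n+\sum_{j=1}^2(g_j-p_j)\cos jnt+r_n,
\end{equation}
where
$$
r_n=-\sum_{j=1}^2\frac{\sin jnt}{jn}\,\dot p_j
+\nu Lz_n+Q(u+w_n,z_n)+B(z_n).
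$$
The functions~$p_j$ and~$\dot p_j$ are bounded in~$U$ on $\KK\times J$.
Hence $\|z_n\|_U=O(1/n)$ uniformly on $\KK\times J$, and~\eqref{1.2}
shows that $|r_n|=O(1/n)$.

Take~$n$ so large that $|r_n|\le\delta/3$ and $\|z_n\|_{L^2(J,U)}\le1$
for all~$y$. Both~$w_n$ and~$z_n$ lie in~$\aA(U)$, so they belong to
$C(\KK,\YY)$ and vanish at $t=0$ and $t=T$. Thus~$v_n$
satisfies~\eqref{3.1}. By~\eqref{3.3}, we have
$|f_n-\NN(v_n)|\le\delta$, and Lemma~\ref{l3.3} yields $f_n\in\OO$.
\qed

\begin{remark}
The term~$\dot w_n$ is in general of size~$n$. It never has to be
estimated, because it occurs in both~$f_n$ and~$\NN(v_n)$, while the
radius~$\delta$ does not depend on the size of~$\NN(v_n)$. This is why
no extension principle is needed.
\end{remark}

\section{Appendix: proof of Proposition~\ref{p1.1}}
\label{s4}
{\it Step~1: the linear problem}. Let $\YY_0=\{z\in\YY:z(0)=0\}$. For
$m\in L^2(J,U)$, define a bounded operator $A_m:\YY_0\to\HH$ by
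$$
A_mz=\dot z+\nu Lz+Q(m,z).
$$
Take the scalar product of this relation with $2(I+L)z$. Using the
identity $(Lz,(I+L)z)=\|z\|_U^2-\|z\|_V^2$, estimate~\eqref{1.1}, and
Young's inequality, we get
$$
\frac{d}{dt}\|z\|_V^2+\nu\|z\|_U^2
\le C\bigl(1+\|m\|_U^2\bigr)\|z\|_V^2+C\|A_mz\|^2.
$$
Gronwall's lemma now bounds~$z$ in $C(J,V)\cap L^2(J,U)$. The
definition of~$A_m$ and~\eqref{1.2} then bound~$\dot z$ in~$\HH$. So
for each $M>0$ there is $c_M>0$ such that
\begin{equation} \label{4.1}
\|z\|_\YY\le c_M\|A_mz\|_\HH\qquad
\mbox{for $z\in\YY_0$ and $\|m\|_{L^2(J,U)}\le M$}.
\end{equation}
The method of continuity~\cite[Theorem~5.2]{GT01} says that if all
operators on a segment of bounded operators between Banach spaces obey
such an estimate with one constant, and one end of the segment is
surjective, then so is the other. Here $(1-s)A_0+sA_m=A_{sm}$
obeys~\eqref{4.1} for $0\le s\le1$, and~$A_0$ is surjective. Hence~$A_m$
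is invertible, and $\|A_m^{-1}\|\le c_M$.

\smallskip
{\it Step~2: uniqueness}. If~$u$ and~$u+z$ both solve~\eqref{1.4}, then
$z\in\YY_0$, and~\eqref{1.3} gives $A_{u+z/2}\,z=0$. By~\eqref{4.1},
$z=0$.

\smallskip
{\it Step~3: existence}. Put $g=f-\NN(v)$. By~\eqref{1.3}, the function
$u=v+z$ with $z\in\YY_0$ solves~\eqref{1.4} if and only if~$z$ is a
fixed point of
$$
S(z)=A_v^{-1}\bigl(g-B(z)\bigr).
$$
Since $B(z)-B(z')=\frac12Q(z+z',z-z')$, estimate~\eqref{1.2} provides a
constant $\kappa>0$ such that~$S$ has Lipschitz constant at most
$\kappa c_Mr$ on the ball $\{z\in\YY_0:\|z\|_\YY\le r\}$. Take
$r=2c_M\|g\|_\HH$ and $\delta_M=(4\kappa c_M^2)^{-1}$. If
$\|g\|_\HH\le\delta_M$, then the Lipschitz constant is at most~$1/2$,
and $\|S(0)\|_\YY\le r/2$. Thus~$S$ is a contraction of the ball into
itself. Its fixed point gives a strong solution satisfying the required
estimate with $C_M=2c_M$.
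\qed

\end{document}
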